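\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{T^{\#}_{\Omega,\alpha}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Fractional maximal rough singular integrals]{A short proof of the $L^p$ and weighted estimates for fractional maximal rough singular integrals on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
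We give a short proof of two theorems of Chen, Fan and Li on the maximal singular integral $\TT$ with rough kernel $\Omega(x)\rho(x)^{-\QQ-\alpha}$ on a homogeneous group $\HH$ of dimension $\QQ$. Let $1<p<\infty$ and let $\Omega$ have cancellation of order $[\alpha]$. The first theorem states that, for $0<\alpha<\QQ$,
\[
\|\TT f\|_{L^p(\HH)}\lesssim\|\Omega\|_{L^1(\Sigma)}\|f\|_{L^p_\alpha(\HH)}.
\]
The second states that, for $0\le\alpha<\QQ$, $q>\QQ/\alpha$ ($q=\infty$ if $\alpha=0$) and $w\in A_p$,
\[
\|\TT f\|_{L^p(w)}\lesssim\|\Omega\|_{L^q(\Sigma)}\{w\}_{A_p}(w)_{A_p}\|f\|_{L^p_\alpha(w)}.
\]
Both are reduced to one maximal operator built from a smooth compactly supported function, whose $L^2$ bound follows from Doob's inequality. For $\alpha>0$ the proof also removes the factor $(w)_{A_p}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\HH=\mathbb R^n$ be a homogeneous group \cite{FS}. Its product and inversion are polynomial, its identity is $0$, and the dilations
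\[
r\circ x=(r^{a_1}x_1,\dots,r^{a_n}x_n),\qquad 1=a_1\le\dots\le a_n,
\]
are automorphisms. Put $\QQ=\sum_ja_j$, $\rho(x)=\max_j|x_j|^{1/a_j}$ and $\Sigma=\{\rho=1\}$. Let $\sigma$ be the measure on $\Sigma$ for which $dx=r^{\QQ-1}dr\,d\sigma(\theta)$ in the coordinates $x=r\circ\theta$.

A function $\Omega\in L^1(\Sigma)$, extended to be homogeneous of degree $0$, has \emph{cancellation of order} $[\alpha]$ if $\int_\Sigma\Omega P\,d\sigma=0$ for all polynomials $P$ of homogeneous degree at most $[\alpha]$, the integer part of $\alpha$. We consider
\[
\TT f(x):=\sup_{\varepsilon>0}\bigg|\int_{\rho(y^{-1}x)>\varepsilon}\frac{\Omega(y^{-1}x)}{\rho(y^{-1}x)^{\QQ+\alpha}}f(y)\,dy\bigg|,\qquad 0\le\alpha<\QQ,
\]
acting on the Sobolev spaces with norm $\|f\|_{L^p_\alpha(w)}:=\|(-\Delta_\HH)^{\alpha/2}f\|_{L^p(w)}$.

For $\alpha=0$ the group is arbitrary. For $\alpha>0$ the norm needs a homogeneous sub-Laplacian. So, as in the proofs of \cite{CFL}, $\HH$ is then stratified and $\Delta_\HH$ is the sum of the squares of the left-invariant vector fields of degree one; see Remark \ref{general} for other groups. In this case $(-\Delta_\HH)^{-\alpha/2}g=g*R^\alpha$, where $R^\alpha$ is smooth away from $0$ and homogeneous of degree $\alpha-\QQ$ \cite[\S3]{Fo}.

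On Euclidean space, the $L^p$ theory for $\alpha=0$ goes back to Calder\'on and Zygmund \cite{CZ}, and the case $\alpha>0$ was studied in \cite{Wh,CFY,ChZ}. On homogeneous groups, for $\alpha=0$ and $\Omega\in L\log^+L$, the singular integral was treated by Tao \cite{Tao} and its maximal truncation by Sato \cite{Sato}. Chen, Fan and Li \cite{CFL} then proved the following theorem, and our first purpose is to give a short proof of it.

\begin{theorem}\label{main1}
Let $0<\alpha<\QQ$ and $1<p<\infty$. If $\Omega\in L^1(\Sigma)$ has cancellation of order $[\alpha]$, then
\[
\|\TT f\|_{L^p(\HH)}\le C\|\Omega\|_{L^1(\Sigma)}\|f\|_{L^p_\alpha(\HH)},
\]
with $C$ independent of $\Omega$ and $f$.
\end{theorem}

Our second purpose concerns weights. For $\alpha=0$ and bounded $\Omega$ on Euclidean space, Hyt\"onen, Roncal and Tapiola \cite{HRT} obtained the bound $\{w\}_{A_p}(w)_{A_p}$ for the singular integral (these constants are defined in Section \ref{weights}). It was extended to maximal truncations in \cite{DHL,Ler}, to homogeneous groups in \cite{FL}, and to $\TT$ in \cite{CFL}. Since $(w)_{A_p}\ge1$, the next statement contains \cite[Theorem 1.2]{CFL}, where $q>\QQ/\alpha$ means $q=\infty$ when $\alpha=0$.

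\begin{theorem}\label{main2}
Let $1<p<\infty$ and $w\in A_p$, and let $\Omega$ have cancellation of order $[\alpha]$.
\begin{enumerate}
\item If $0<\alpha<\QQ$ and $q>\QQ/\alpha$, then
\[
\|\TT f\|_{L^p(w)}\le C\|\Omega\|_{L^q(\Sigma)}\{w\}_{A_p}\|f\|_{L^p_\alpha(w)}.
\]
\item If $\alpha=0$, then
\[
\|T^\#_{\Omega,0}f\|_{L^p(w)}\le C\|\Omega\|_{L^\infty(\Sigma)}\{w\}_{A_p}(w)_{A_p}\|f\|_{L^p(w)}.
\]
\end{enumerate}
The constants $C$ are independent of $\Omega$, $w$ and $f$.
\end{theorem}

We prove these inequalities for $f=g*R^\alpha$ with $g\in L^1\cap L^\infty$, and for $f\in L^1\cap L^\infty$ when $\alpha=0$. This class contains the Schwartz functions, and the operator extends to the whole Sobolev space by density and sublinearity.

\begin{remark}\label{general}
The proofs use only the smoothness and homogeneity of $R^\alpha$. On an arbitrary homogeneous group, let $R^\alpha$ be any function with these two properties, and let $\Omega$ annihilate the polynomials of homogeneous degree at most $\alpha$. (For integer $a_j$ this is cancellation of order $[\alpha]$.) Then Theorems \ref{main1} and \ref{main2}(1) hold for $f=g*R^\alpha$, with the norm of $g$ on the right.
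\end{remark}

\subsection{Comparison with previous results}
The only earlier proof of these theorems that we know is the one in \cite{CFL}. Table \ref{tab} compares the two arguments. We quote no lemma of \cite{CFL} and no result about rough kernels. The results that we do quote concern dyadic cubes, weights and Calder\'on--Zygmund operators on spaces of homogeneous type, and are stated in Section \ref{prelim}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.3cm}|p{6.4cm}|p{4.2cm}|}
\hline
 & Chen--Fan--Li \cite{CFL} & This paper\\ \hline
Truncations & four terms, treated separately & one operator $S_\psi$\\ \hline
$L^2$ theory & decay estimate in ten cases; Cotlar--Knapp--Stein, Khinchin and Gagliardo--Nirenberg inequalities & Doob's inequality\\ \hline
Kernel estimates & for several kernels containing $R^\alpha$ & one Lipschitz estimate\\ \hline
Smoothing, $\alpha=0$ & quoted from \cite{Tao,Sato} & proved in Lemma \ref{smoothing}\\ \hline
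Weights, $\alpha>0$ & $\{w\}_{A_p}(w)_{A_p}$ & $\{w\}_{A_p}$\\ \hline
\end{tabular}
\medskip
\caption{The two proofs.}\label{tab}
\end{table}

Several ingredients have earlier sources. Cutting $R^\alpha$ into annular pieces, and verifying H\"ormander's condition with a logarithmic loss, are already in \cite{CFL}. Expanding a singular integral in martingale differences goes back to Figiel \cite{Fi}, and the comparison of truncations with martingales on Christ's cubes follows Jones, Seeger and Wright \cite{JSW}. For $\alpha=0$, the smoothing estimate is Tao's \cite{Tao}, and our proof condenses his iterated $TT^*$ argument (see also \cite{Ch1,RS2}). The scales $2^{-2^m}$ and the interpolation with change of measure are taken from \cite{HRT}.

\subsection{Difficulties and strategy of the proof}
There are three obstacles: $\Omega$ is not smooth, convolution is not commutative, and all truncations must be controlled at once. We deal with them as follows.

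(1) Write $\psi_r(x)=r^{-\QQ}\psi(r^{-1}\circ x)$ and
\begin{equation}\label{defS}
S_\psi g(x):=\sup_{0<a<b<\infty}\bigg|\int_a^bg*\psi_r(x)\,\frac{dr}r\bigg|.
\end{equation}
For $\alpha>0$ we bound $\TT(g*R^\alpha)$ pointwise by $\int_0^\infty s^\alpha S_{\psi^{(s)}}g\,ds/s$. Each $\psi^{(s)}$ is smooth, has mean zero, and is supported in one fixed ball.

(2) The norm of $S_\psi$ depends only logarithmically on $\|\nabla\psi\|_\infty$. Crude Euclidean derivative bounds are therefore enough, and left and right translations are handled by the same estimate. As $s\to0$ the factor $s^\alpha$ absorbs the logarithm. As $s\to\infty$ the cancellation of $\Omega$ makes $\psi^{(s)}$ small.

(3) After inserting martingale differences on both sides of $g\mapsto g*\psi_r$, the truncated integrals become martingales, up to errors that are square summable. Doob's inequality then controls the supremum.

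(4) For $\alpha=0$, a smoothing estimate on $L^2$ replaces the factor $s^\alpha$.

\subsection{Notation and structure of the paper}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\HH$, $R^\alpha$ and the exponents. Convolution is $g*h(x)=\int g(xz^{-1})h(z)\,dz$, and similarly for measures. The gradient $\nabla$ is Euclidean, $M$ is the Hardy--Littlewood maximal operator, and $\av{h}_E$ is the average of $h$ over $E$.

Section \ref{prelim} contains the tools. Theorem \ref{main1} is proved in Section \ref{unweighted}, using only Lemmas \ref{kernel}, \ref{CZ}(1) and \ref{L2}. Theorem \ref{main2} is proved in Section \ref{weighted}.

\section{Preliminaries and basic tools on homogeneous groups}\label{prelim}

\subsection{Auxiliary facts on $\HH$}
By \cite{HS} there is a homogeneous norm $|x|\sim\rho(x)$ with $|x^{-1}|=|x|$ and $|xy|\le|x|+|y|$. Balls refer to the metric $d(x,y)=|x^{-1}y|$ unless they are called $\rho$-balls. Lebesgue measure is invariant under translations and inversion.

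By Christ's theorem \cite[Theorem 11]{Ch2}, there are $\lambda>1$, $\gamma>0$ and nested partitions $\DD_k$, $k\in\ZZ$, of $\HH$ (up to null sets) with the following properties. Each cube $I\in\DD_k$ has diameter $\lesssim\lambda^k$, contains a ball of radius $\gtrsim\lambda^k$, and satisfies
\begin{equation}\label{boundary}
|\{x\in I:d(x,\HH\setminus I)\le t\lambda^k\}|\lesssim t^\gamma|I|,\qquad t>0.
\end{equation}
Let $E_k$ be the conditional expectation with respect to $\DD_k$, and put $D_k=E_k-E_{k+1}$. The $D_k$ are mutually orthogonal projections on $L^2$ whose sum is the identity.

Fix a ball $B_0=\{|x|\le\kappa\}$ that contains $xy$ whenever $\rho(x),\rho(y)\le2$.

\begin{definition}
For $N\ge2$, let $\KK(N)$ be the set of $\psi\in C^1(\HH)$ supported in $B_0$ with $\int\psi=0$ and $\|\nabla\psi\|_\infty\le N$. For such $\psi$ put $\psi^+(x):=\int_0^\infty|\psi_r(x)|\,dr/r$.
\end{definition}

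The function $\psi^+$ is homogeneous of degree $-\QQ$. Polar coordinates and the support condition give
\begin{equation}\label{plus}
\int_\Sigma\psi^+d\sigma=\|\psi\|_1,\qquad \psi^+\lesssim\|\psi\|_\infty\,\rho^{-\QQ}.
\end{equation}

\begin{lemma}\label{kernel}
Let $\psi\in\KK(N)$, and let $x'$ be $xy$ or $yx$. Then
\begin{equation}\label{lip}
|\psi_r(x')-\psi_r(x)|\lesssim Nr^{-\QQ-1}|y|,
\end{equation}
and, if $|x|\ge2|y|>0$,
\begin{equation}\label{diff}
\int_0^\infty|\psi_r(x')-\psi_r(x)|\,\frac{dr}r\lesssim\min\Big\{\psi^+(x)+\psi^+(x'),\ \frac{N|y|}{|x|^{\QQ+1}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{lip} we may take $r=1$, by scaling. If $|y|\ge1$, use $\|\psi\|_\infty\lesssim N$. If $|y|\le1$, the left side vanishes unless $|x|\le\kappa+1$. In that case the Euclidean distance from $x$ to $x'$ is $\lesssim\max_j|y_j|\lesssim|y|$, because the product is smooth and $a_j\ge1$.

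The first bound in \eqref{diff} is the triangle inequality. For the second, $|x'|\ge|x|/2$, so only $r\ge|x|/(2\kappa)$ contribute, and we integrate \eqref{lip}.
\end{proof}

\subsection{$A_p$ weights on $\HH$}\label{weights}
Let $v=w^{1-p'}$. As in \cite{CFL}, with suprema over $\rho$-balls, we set
\begin{gather*}
[w]_{A_p}=\sup_B\av{w}_B\av{v}_B^{p-1},\qquad [w]_{A_\infty}=\sup_B\av{w}_B\exp\av{-\log w}_B,\\
\{w\}_{A_p}=[w]_{A_p}^{1/p}\max\big\{[w]_{A_\infty}^{1/p'},[v]_{A_\infty}^{1/p}\big\},\qquad (w)_{A_p}=\max\big\{[w]_{A_\infty},[v]_{A_\infty}\big\}.
\end{gather*}
Using $d$-balls changes $[w]_{A_p}$ only by a bounded factor.

A subfamily $\mathcal S$ of a dyadic system is \emph{sparse} if, for each $I\in\mathcal S$, the members of $\mathcal S$ strictly inside $I$ cover at most half of $I$. (A family with a smaller sparseness constant splits into boundedly many such families \cite[\S6]{LN}.) The associated sparse operator is $\mathcal A_{\mathcal S}g=\sum_{I\in\mathcal S}\av{|g|}_I\chi_I$.

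We quote two results on the weak $A_\infty$ constant
\[
[w]_*:=\sup_B\frac1{w(2B)}\int_BM(w\chi_B).
\]
First, by \cite[Proposition 3.9 and Corollary 5.5]{AHT}, replacing $2B$ by a larger fixed dilate changes $[w]_*$ by a bounded factor, and there is $c>0$ such that
\begin{equation}\label{RH}
\av{w^{1+t}}_B^{1/(1+t)}\lesssim\av{w}_{2B},\qquad 0\le t\le c/[w]_*.
\end{equation}
Second, K.~Li proved in \cite[\S2]{Li} (see also \cite[Theorem 1.1]{Zh}) that
\begin{equation}\label{Li}
\|\mathcal A_{\mathcal S}\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{1/p}\big([w]_*^{1/p'}+[v]_*^{1/p}\big).
\end{equation}
The next lemma restates these in terms of the constants above. Its proof follows the Euclidean arguments of \cite{HP,HRT}.

\begin{lemma}\label{sparse}
There is $c_1\in(0,1]$ such that, for $w\in A_p$ and $0\le\epsilon\le c_1/(w)_{A_p}$, every sparse operator has norm $\lesssim\{w\}_{A_p}^{1+\epsilon}$ on $L^p(w^{1+\epsilon})$.
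\end{lemma}

\begin{proof}
By Jensen's inequality, $\av{w}_{B'}\le[w]_{A_\infty}\av{w^{1/2}}_{B'}^2$ for every $\rho$-ball $B'$. Hence $M(w\chi_B)\lesssim[w]_{A_\infty}\big(M(w^{1/2}\chi_{CB})\big)^2$ on $B$, and the $L^2$ bound for $M$ gives $[w]_*\lesssim[w]_{A_\infty}$.

Put $\delta=c_1/[w]_{A_\infty}\ge\epsilon$. If $c_1$ is small, \eqref{RH} holds for $t\le3\delta$. Since $M$ has norm $\lesssim1/\delta$ on $L^{1+\delta}$,
\[
\av{M(w^{1+\epsilon}\chi_B)}_B\lesssim\delta^{-1}\av{w^{(1+\epsilon)(1+\delta)}}_B^{1/(1+\delta)}\lesssim\delta^{-1}\av{w}_{2B}^{1+\epsilon}\le\delta^{-1}\av{w^{1+\epsilon}}_{2B}.
\]
Thus $[w^{1+\epsilon}]_*\lesssim[w]_{A_\infty}$, and likewise for $v$. Applying \eqref{RH} to $w$ and $v$ also gives $[w^{1+\epsilon}]_{A_p}\lesssim[w]_{A_p}^{1+\epsilon}$. Now use \eqref{Li} for $w^{1+\epsilon}$.
\end{proof}

Since $Mg$ is bounded pointwise by boundedly many sparse operators applied to $g$, it follows that $M$ has norm $\lesssim\{w\}_{A_p}$ on $L^p(w)$.

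\subsection{Calder\'on--Zygmund operators}
We quote the vector-valued Calder\'on--Zygmund theorem \cite[Theorem 1.1]{GLY} and sparse domination for Dini kernels \cite[Theorem 6.1]{Lo} in the following special case.

\begin{lemma}\label{CZ}
Let $Y$ be a finite-dimensional Banach space, let $k\in C_c(\HH;Y)$, and suppose that $\|g*k\|_{L^2(Y)}\le A\|g\|_2$. Put
\[
\operatorname{osc}(x,y)=\|k(xy)-k(x)\|_Y+\|k(yx)-k(x)\|_Y.
\]
\begin{enumerate}
\item If $\int_{|x|\ge2|y|}\operatorname{osc}(x,y)\,dx\le A$ for all $y$, then $\|g*k\|_{L^p(Y)}\lesssim A\|g\|_p$ for $1<p<\infty$.
\item Suppose that $\operatorname{osc}(x,y)\le\omega(|y|/|x|)|x|^{-\QQ}$ for $|x|\ge2|y|>0$, where $\omega$ is a modulus of continuity with $\int_0^1\omega(t)\,dt/t\le A$. Then for each bounded, compactly supported $g$ there are boundedly many sparse families $\mathcal S$ such that $\|g*k\|_Y\lesssim A\sum_{\mathcal S}\mathcal A_{\mathcal S}g$ almost everywhere.
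\end{enumerate}
The constants do not depend on $Y$.
\end{lemma}

We apply this to a linearization of \eqref{defS}. For a finite set $\mathcal F$ of pairs $0<a<b$, take
\begin{equation}\label{lin}
Y=\ell^\infty(\mathcal F),\qquad k(x)=\Big(\int_a^b\psi_r(x)\,\frac{dr}r\Big)_{(a,b)\in\mathcal F}.
\end{equation}
Then $\|g*k\|_Y$ increases to $S_\psi g$ as $\mathcal F$ exhausts the rational pairs, and $\|k(x')-k(x)\|_Y$ is at most the left side of \eqref{diff}. Interpolation theorems for $S_\psi$ are also applied through \eqref{lin}.

\subsection{$L^2$ estimates}
The following lemma is the main step of the paper.

\begin{lemma}\label{L2}
Let $\psi\in\KK(N)$ and $0<u\le1$, and suppose that $\|g*\psi\|_2\le u\|g\|_2$ for all $g$. Then
\[
\|S_\psi\|_{2\to2}\lesssim u\log^2(N/u).
\]
\end{lemma}

\begin{proof}
Put $U_rg=g*\psi_r$. By scaling, $\|U_r\|_{2\to2}\le u$. We first show that, for some $\tau>0$,
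\begin{equation}\label{decay}
\|D_jU_r\|_{2\to2}+\|U_rD_j\|_{2\to2}\lesssim N\min\{\lambda^j/r,\ r/\lambda^j\}^\tau.
\end{equation}
The adjoint of $U_r$ has the same form, with $\overline{\psi(x^{-1})}\in\KK(CN)$ in place of $\psi$. So it suffices to treat $D_jU_r$.

\textbf{Case 1:} $\lambda^j\le r$. The value $|D_jU_rg(x)|$ is at most the oscillation of $U_rg$ on the cube of $\DD_{j+1}$ containing $x$. By \eqref{lip}, this is $\lesssim N(\lambda^j/r)Mg(x)$.

\textbf{Case 2:} $\lambda^j>r$. For $I\in\DD_j\cup\DD_{j+1}$ write
\[
\int_IU_rg=\int_\HH g(z)\Big(\int_I\psi_r(z^{-1}x)\,dx\Big)dz.
\]
The inner integral is $O(N)$. Since $\int\psi=0$, it vanishes unless $z$ is within $\kappa r$ of both $I$ and its complement. By \eqref{boundary}, applied to $I$ and its neighbours, these $z$ form a set of measure $\lesssim(r/\lambda^j)^\gamma|I|$. H\"older's inequality gives
\[
|D_jU_rg|\lesssim N(r/\lambda^j)^{\gamma/3}\big(M(|g|^{3/2})\big)^{2/3}.
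\]
In both cases \eqref{decay} follows from the maximal theorem.

For $i,j\in\ZZ$ and $\lambda^k\le r<\lambda^{k+1}$, put $U^{ij}_r=D_{k+i}U_rD_{k+j}$. By \eqref{decay},
\[
\|U_r^{ij}\|_{2\to2}\lesssim c_{ij}:=\min\big\{u,\ N\lambda^{-\tau\max(|i|,|j|)}\big\},\qquad\sum_{i,j}c_{ij}\lesssim u\log^2(N/u).
\]
Since $U_r=\sum_{i,j}U_r^{ij}$, and rational $a,b$ suffice in \eqref{defS}, it remains to prove that
\begin{equation}\label{ij}
\bigg\|\sup_{a<b}\Big|\int_a^bU_r^{ij}g\,\frac{dr}r\Big|\bigg\|_2\lesssim c_{ij}\|g\|_2.
\end{equation}
Fix $i,j$ and set
\[
H_k=\int_{\lambda^k}^{\lambda^{k+1}}U_r^{ij}g\,\frac{dr}r,\qquad H_k^\sharp=\int_{\lambda^k}^{\lambda^{k+1}}|U_r^{ij}g|\,\frac{dr}r.
\]
Then $\|H_k\|_2\le\|H_k^\sharp\|_2\lesssim c_{ij}\|D_{k+j}g\|_2$, so $\sum_k\|H_k^\sharp\|_2^2\lesssim c_{ij}^2\|g\|_2^2$. Each $H_k$ lies in the range of $D_{k+i}$. Hence $H=\sum_kH_k$ satisfies $\|H\|_2\lesssim c_{ij}\|g\|_2$ and $\sum_{l\ge k}H_l=E_{k+i}H$. Rounding $a$ and $b$ down to powers of $\lambda$, we obtain
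\[
\sup_{a<b}\Big|\int_a^bU_r^{ij}g\,\frac{dr}r\Big|\le2\sup_k|E_kH|+2\Big(\sum_k(H_k^\sharp)^2\Big)^{1/2}.
\]
Doob's inequality now gives \eqref{ij}.
\end{proof}

The next lemma, due to Tao \cite{Tao}, is needed only for $\alpha=0$. Fix $0\le\varphi\in C_c^\infty((1,2))$ with $\int\varphi(t)\,dt/t=1$. Fix also $0\le\phi\in C_c^\infty(\HH)$, supported in $\{\rho\le1\}$, with $\int\phi=1$.

\begin{lemma}\label{smoothing}
Let $|\Omega|\le1$ and $K=\Omega\rho^{-\QQ}\varphi(\rho)$. There is $\tau>0$, depending only on $\HH$, such that
\[
\|g*K-g*K*\phi_s\|_2\lesssim s^\tau\|g\|_2,\qquad 0<s\le1.
\]
\end{lemma}

\begin{proof}
Put $Ug=g*K$ and $Vg=g-g*\phi_s$. Let $\|g\|_2=1$ and $h=V^*g$, so that $\|h\|_2\le2$. The spectral theorem and H\"older's inequality give
\[
\|U^*h\|_2^2\le\|h\|_2^{2-2/n}\big\langle(UU^*)^nh,h\big\rangle^{1/n}\lesssim\|V(UU^*)^n\|_{2\to2}^{1/n}.
\]
The kernel of $(UU^*)^n$ is a convolution of $2n$ factors, each equal to $K(x)$ or $\overline{K(x^{-1})}$. Let $F=K^1*\dots*K^n$ be the convolution of the last $n$ of them. By Young's inequality, $\|VU\|_{2\to2}^{2n}\lesssim\|F-F*\phi_s\|_1$. It suffices to bound this by a positive power of $s$.

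The function $F$ is the push-forward of $G=K^1(x^1)\cdots K^n(x^n)$ under the product map $\Phi(x^1,\dots,x^n)=x^1\cdots x^n$ from $\HH^n$ to $\HH$. Let $Z_i=\sum_ja_jx^i_j\,\partial/\partial x^i_j$ be the generator of dilations in the variable $x^i$. Since $\Omega$ is dilation invariant and inversion commutes with dilations, $G$ and the distributional derivatives $Z_iG$ are bounded and supported in a fixed compact set.

Consider the real polynomial $J=\det(Z_1\Phi,\dots,Z_n\Phi)$. We have $\Phi=x^1+\dots+x^n$ up to terms of ordinary degree at least two. At $x^i=te_i$, where $e_i$ are the coordinate vectors, this gives $J=a_1\cdots a_nt^n+O(t^{n+1})$. So $J\not\equiv0$, and therefore $|J|^{-c}$ is locally integrable for some $c\in(0,1)$ \cite[\S2]{RS1}. By the chain rule and Cramer's rule, there are polynomials $P_{ij}$ such that
\[
J\cdot(\partial_jh)\circ\Phi=\sum_iP_{ij}\,Z_i(h\circ\Phi),\qquad h\in C^1(\HH).
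\]

For $0<\delta\le1$, write $F=F'+F''$, where $F'$ and $F''$ are the push-forwards of $G\delta^2/(J^2+\delta^2)$ and $GJ^2/(J^2+\delta^2)$. Then $\|F'\|_1\le\int|G|(\delta/|J|)^c\lesssim\delta^c$. One integration by parts gives
\[
\Big|\int F''\partial_jh\Big|=\Big|\sum_i\int\frac{GJP_{ij}}{J^2+\delta^2}\,Z_i(h\circ\Phi)\Big|\lesssim\delta^{-2}\|h\|_\infty.
\]
Thus $\nabla F''$ is a measure of mass $\lesssim\delta^{-2}$, supported in a fixed compact set. Mollifying, and integrating along the segment from $0$ to $y$, we get $\|F''(\cdot\,y)-F''\|_1\lesssim\delta^{-2}|y|$ for $|y|\lesssim1$. Hence $\|F-F*\phi_s\|_1\lesssim\delta^c+s\delta^{-2}$, and we take $\delta=s^{1/3}$.
\end{proof}

\section{Unweighted $L^p$ estimate}\label{unweighted}

\subsection{Boundedness of $S_\psi$}

\begin{proposition}\label{Lp}
If $\psi\in\KK(N)$ and $\|\psi\|_1\le1$, then $\|S_\psi\|_{p\to p}\lesssim\log^2N$ for $1<p<\infty$.
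\end{proposition}

\begin{proof}
The case $p=2$ is Lemma \ref{L2} with $u=1$. For the kernel \eqref{lin}, use the first bound in \eqref{diff} when $|x|\le2N|y|$ and the second otherwise. By \eqref{plus},
\[
\int_{|x|\ge2|y|}\operatorname{osc}(x,y)\,dx\lesssim\int_{|y|\le|x|\le3N|y|}\psi^+(x)\,dx+\int_{|x|>2N|y|}\frac{N|y|}{|x|^{\QQ+1}}\,dx\lesssim\log N.
\]
Now apply Lemma \ref{CZ}(1).
\end{proof}

\subsection{Reduction of Theorem \ref{main1}}
Let $0<\alpha<\QQ$, and let $\Omega\in L^1(\Sigma)$ have cancellation of order $[\alpha]$. Let $\beta$ be the least homogeneous degree of a monomial that exceeds $\alpha$. Then $\alpha<\beta\le[\alpha]+1$, with equality on stratified groups.

Choose $c_0>0$ with $c_0\rho(x)\le|x|/2$ for all $x$. Take a smooth $\eta\ge0$, with compact support in $\{0<|x|\le c_0\}$, such that $\int_0^\infty\eta(s^{-1}\circ x)\,ds/s=1$ for $x\ne0$. (Divide a bump function that is positive on $\{|x|=c_0/2\}$ by this integral.) Then $\zeta=\eta R^\alpha$ belongs to $C_c^\infty(\HH)$, and homogeneity gives
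\begin{equation}\label{riesz}
R^\alpha=\int_0^\infty s^\alpha\zeta_s\,\frac{ds}s.
\end{equation}
Let $\mu=\Omega\,d\sigma$, and let $\mu_r$ be its image under $x\mapsto r\circ x$. Define
\[
\psi^{(s)}=\zeta_s*\mu\quad(0<s\le1),\qquad\psi^{(s)}=\zeta*\mu_{1/s}\quad(s>1).
\]
These functions are smooth and supported in $B_0$. They have mean zero because $\mu$ does.

\begin{lemma}\label{reduction}
If $f=g*R^\alpha$ with $g\in L^1\cap L^\infty$, then
\begin{equation}\label{pointwise}
\TT f\le\int_0^\infty s^\alpha S_{\psi^{(s)}}g\,\frac{ds}s.
\end{equation}
Moreover,
\begin{align}
\|\psi^{(s)}\|_1+s^{\QQ+a_n}\|\nabla\psi^{(s)}\|_\infty&\lesssim\|\Omega\|_{L^1(\Sigma)},&&0<s\le1,\label{small}\\
\|\psi^{(s)}\|_\infty+\|\nabla\psi^{(s)}\|_\infty&\lesssim s^{-\beta}\|\Omega\|_{L^1(\Sigma)},&&s>1.\label{large}
\end{align}
\end{lemma}

\begin{proof}
By polar coordinates, and \eqref{riesz} with $s$ replaced by $sr$,
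\[
\int_{a<\rho(z)\le b}f(xz^{-1})\frac{\Omega(z)}{\rho(z)^{\QQ+\alpha}}\,dz=\int_a^br^{-\alpha}f*\mu_r(x)\,\frac{dr}r=\int_0^\infty s^\alpha\int_a^bg*(\zeta_s*\mu)_r(x)\,\frac{dr}r\,\frac{ds}s.
\]
Fubini's theorem applies because $|g|*|R^\alpha|$ is bounded. Now $\zeta_s*\mu$ is a dilate of $\psi^{(s)}$, and $S_\psi$ does not change when $\psi$ is dilated. Letting $b\to\infty$ and taking the supremum over $a$ gives \eqref{pointwise}.

The bound \eqref{small} follows from $\|\zeta_s\|_1\lesssim1$ and $\|\nabla\zeta_s\|_\infty\lesssim s^{-\QQ-a_n}$. For $s>1$ we have
\[
\psi^{(s)}(x)=\int_\Sigma\zeta\big(x(s^{-1}\circ\theta)^{-1}\big)\Omega(\theta)\,d\sigma(\theta).
\]
Expand $y\mapsto\zeta(xy^{-1})$ at $y=0$ to order $[\alpha]$ by the ordinary Taylor formula, and put $y=s^{-1}\circ\theta$. The monomials of homogeneous degree at most $\alpha$ integrate to zero against $\Omega$. The other monomials and the remainder are $O(s^{-\beta})$, uniformly for $x\in B_0$, since $|y_j|\le s^{-a_j}\le s^{-1}$. The same argument applies to $\nabla_x[\zeta(xy^{-1})]$, which proves \eqref{large}.
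\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Normalize $\|\Omega\|_{L^1(\Sigma)}=1$. Apply Proposition \ref{Lp} to constant multiples of $\psi^{(s)}$, with $N=2s^{-\QQ-a_n}$ for $s\le1$ and $N=2$ for $s>1$. By Lemma \ref{reduction} and Minkowski's inequality,
\[
\|\TT f\|_p\lesssim\bigg(\int_0^1s^\alpha\log^2\frac2s\,\frac{ds}s+\int_1^\infty s^{\alpha-\beta}\,\frac{ds}s\bigg)\|g\|_p\lesssim\|g\|_p.\qedhere
\]
\end{proof}

\section{Weighted $L^p$ estimate}\label{weighted}

\subsection{Quantitative weighted bounds for $S_\psi$}
Section \ref{unweighted} used the integral of $\psi^+$ over $\Sigma$. For weights we use its supremum.

\begin{proposition}\label{Lpw}
Let $\psi\in\KK(N)$ with $\psi^+\le\rho^{-\QQ}$. If $1<p<\infty$, $w\in A_p$ and $0\le\epsilon\le c_1/(w)_{A_p}$, then
\[
\|S_\psi\|_{L^p(w^{1+\epsilon})\to L^p(w^{1+\epsilon})}\lesssim\big(\|S_\psi\|_{2\to2}+\log N\big)\{w\}_{A_p}^{1+\epsilon}.
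\]
\end{proposition}

\begin{proof}
By \eqref{diff}, the kernel \eqref{lin} satisfies the hypothesis of Lemma \ref{CZ}(2) with $\omega(t)=C\min\{1,Nt\}$, and $\int_0^1\omega(t)\,dt/t\lesssim\log N$. Combine that lemma with Lemma \ref{sparse}. Fatou's lemma removes the restriction to bounded, compactly supported functions.
\end{proof}

\subsection{Proof of Theorem \ref{main2} for $\alpha>0$}
Normalize $\|\Omega\|_{L^q(\Sigma)}=1$. For $s\le1$ and $x\in\Sigma$, polar coordinates give
\[
(\psi^{(s)})^+(x)\le\int_0^\infty|\zeta_{sr}|*|\mu_r|(x)\,\frac{dr}r=\int_\HH|\zeta_{s\rho(z)}(xz^{-1})|\,\frac{|\Omega(z)|}{\rho(z)^\QQ}\,dz.
\]
By the choice of $c_0$, the integrand vanishes unless $|xz^{-1}|\le s|z|/2$. This forces $\rho(z)\sim1$ and confines $z$ to a set of measure $\lesssim s^\QQ$. By H\"older's inequality, $(\psi^{(s)})^+\lesssim s^{-\QQ/q}$ on $\Sigma$. For $s>1$, \eqref{plus} and \eqref{large} give $(\psi^{(s)})^+\lesssim s^{-\beta}$ on $\Sigma$.

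Apply Propositions \ref{Lp} and \ref{Lpw}, with $\epsilon=0$ and the same values of $N$ as before, to fixed multiples of $s^{\QQ/q}\psi^{(s)}$ for $s\le1$ and of $s^\beta\psi^{(s)}$ for $s>1$. Then \eqref{pointwise} yields
\[
\|\TT f\|_{L^p(w)}\lesssim\bigg(\int_0^1s^{\alpha-\QQ/q}\log^2\frac2s\,\frac{ds}s+\int_1^\infty s^{\alpha-\beta}\,\frac{ds}s\bigg)\{w\}_{A_p}\|g\|_{L^p(w)}.
\]
Both integrals converge, because $\QQ/q<\alpha<\beta$. \qed

\subsection{Proof of Theorem \ref{main2} for $\alpha=0$}
Normalize $\|\Omega\|_{L^\infty(\Sigma)}=1$, and let $K$ be as in Lemma \ref{smoothing}. The kernel $\int_a^bK_r\,dr/r$ differs from $\Omega\rho^{-\QQ}\chi_{\{a<\rho\le b\}}$ by at most $\rho^{-\QQ}(\chi_{\{a<\rho<2a\}}+\chi_{\{b<\rho<2b\}})$. Hence $T^\#_{\Omega,0}f\le S_Kf+CMf$.

Put $s_m=2^{-2^m}$ and
\[
\Psi^0=K*\phi_{s_0},\qquad\Psi^m=K*(\phi_{s_m}-\phi_{s_{m-1}})\quad(m\ge1).
\]
Since $\sum_m\Psi^m=K$ in $L^1$ and $f$ is bounded,
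\begin{equation}\label{sum}
T^\#_{\Omega,0}f\le CMf+\sum_{m\ge0}S_{\Psi^m}f.
\end{equation}
The term $Mf$ was estimated in Section \ref{weights}.

As $\int K=0$, a fixed multiple of $\Psi^m$ belongs to $\KK(s_m^{-\QQ-a_n})$. Also $\|\Psi^m\|_\infty\le2$, so $(\Psi^m)^+\lesssim\rho^{-\QQ}$ by \eqref{plus}. Lemma \ref{smoothing} gives $\|g*\Psi^m\|_2\lesssim s_m^{\tau/2}\|g\|_2$, and then Lemma \ref{L2} gives
\begin{equation}\label{mL2}
\|S_{\Psi^m}\|_{2\to2}\lesssim4^ms_m^{\tau/2}\lesssim s_m^{\tau/4}.
\end{equation}
Take $\epsilon=c_1/(w)_{A_p}$. By Proposition \ref{Lpw} and \eqref{mL2},
\begin{equation}\label{mw}
\|S_{\Psi^m}\|_{L^p(w^{1+\epsilon})\to L^p(w^{1+\epsilon})}\lesssim2^m\{w\}_{A_p}^{1+\epsilon}.
\end{equation}

With $w\equiv1$, \eqref{mw} holds for every exponent in $(1,\infty)$. Interpolating with \eqref{mL2}, we find $\tau_p>0$ such that $\|S_{\Psi^m}\|_{p\to p}\lesssim2^ms_m^{\tau_p}$. We interpolate this bound with \eqref{mw} by the Stein--Weiss theorem on change of measure \cite[Theorem 2.11]{SW}, giving the two bounds the exponents $\epsilon/(1+\epsilon)$ and $1/(1+\epsilon)$. Since $\epsilon\le1$, the result is
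\[
\|S_{\Psi^m}\|_{L^p(w)\to L^p(w)}\lesssim2^m\,2^{-\tau_p\epsilon2^{m-1}}\{w\}_{A_p}.
\]
Finally,
\[
\sum_{m\ge0}2^m\,2^{-\tau_p\epsilon2^{m-1}}\lesssim\frac1\epsilon\lesssim(w)_{A_p}.
\]
Together with \eqref{sum}, this proves Theorem \ref{main2}(2). \qed

\begin{thebibliography}{99}

\bibitem{AHT} T.C. Anderson, T. Hyt\"onen and O. Tapiola, Weak $A_\infty$ weights and weak reverse H\"older property in a space of homogeneous type, {\it J. Geom. Anal.} {\bf 27} (2017), 95--119.

\bibitem{CZ} A.P. Calder\'on and A. Zygmund, On singular integrals, {\it Amer. J. Math.} {\bf 78} (1956), 289--309.

\bibitem{CFY} J. Chen, D. Fan and Y. Ying, Certain operators with rough singular kernels, {\it Canad. J. Math.} {\bf 55} (2003), 504--532.

\bibitem{ChZ} Q. Chen and Z. Zhang, Boundedness of a class of super singular integral operators and the associated commutators, {\it Sci. China Ser. A} {\bf 47} (2004), 842--853.

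\bibitem{CFL} Y. Chen, Z. Fan and J. Li, $L^p$ estimates and weighted estimates of fractional maximal rough singular integrals on homogeneous groups, arXiv:2011.12655.

\bibitem{Ch1} M. Christ, Hilbert transforms along curves, I. Nilpotent groups, {\it Ann. of Math.} {\bf 122} (1985), 575--596.

\bibitem{Ch2} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, {\it Colloq. Math.} {\bf 60/61} (1990), 601--628.

\bibitem{DHL} F. Di Plinio, T. Hyt\"onen and K. Li, Sparse bounds for maximal rough singular integrals via the Fourier transform, {\it Ann. Inst. Fourier} {\bf 70} (2020), 1871--1902.

\bibitem{FL} Z. Fan and J. Li, Quantitative weighted estimates for rough singular integrals on homogeneous groups, arXiv:2009.02433.

\bibitem{Fi} T. Figiel, Singular integral operators: a martingale approach, in {\it Geometry of Banach Spaces}, London Math. Soc. Lecture Note Ser. 158 (1990), 95--110.

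\bibitem{Fo} G.B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, {\it Ark. Mat.} {\bf 13} (1975), 161--207.

\bibitem{FS} G.B. Folland and E.M. Stein, {\it Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, {\it Math. Scand.} {\bf 104} (2009), 296--310.

\bibitem{HS} W. Hebisch and A. Sikora, A smooth subadditive homogeneous norm on a homogeneous group, {\it Studia Math.} {\bf 96} (1990), 231--236.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, Sharp weighted bounds involving $A_\infty$, {\it Anal. PDE} {\bf 6} (2013), 777--818.

\bibitem{HRT} T. Hyt\"onen, L. Roncal and O. Tapiola, Quantitative weighted estimates for rough homogeneous singular integrals, {\it Israel J. Math.} {\bf 218} (2017), 133--164.

\bibitem{JSW} R.L. Jones, A. Seeger and J. Wright, Strong variational and jump inequalities in harmonic analysis, {\it Trans. Amer. Math. Soc.} {\bf 360} (2008), 6711--6742.

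\bibitem{Ler} A.K. Lerner, A note on weighted bounds for rough singular integrals, {\it C. R. Math. Acad. Sci. Paris} {\bf 356} (2018), 77--80.

\bibitem{LN} A.K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, {\it Expo. Math.} {\bf 37} (2019), 225--265.

\bibitem{Li} K. Li, A new $A_p$--$A_\infty$ estimate for Calder\'on--Zygmund operators in spaces of homogeneous type, {\it J. Math. Anal. Appl.} {\bf 428} (2015), 1183--1192; arXiv:1412.0483.

\bibitem{Lo} E. Lorist, On pointwise $\ell^r$-sparse domination in a space of homogeneous type, {\it J. Geom. Anal.} {\bf 31} (2021), 9366--9405.

\bibitem{RS1} F. Ricci and E.M. Stein, Harmonic analysis on nilpotent groups and singular integrals, I. Oscillatory integrals, {\it J. Funct. Anal.} {\bf 73} (1987), 179--194.

\bibitem{RS2} F. Ricci and E.M. Stein, Harmonic analysis on nilpotent groups and singular integrals, II. Singular kernels supported on submanifolds, {\it J. Funct. Anal.} {\bf 78} (1988), 56--84.

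\bibitem{Sato} S. Sato, Estimates for singular integrals on homogeneous groups, {\it J. Math. Anal. Appl.} {\bf 400} (2013), 311--330.

\bibitem{SW} E.M. Stein and G. Weiss, Interpolation of operators with change of measures, {\it Trans. Amer. Math. Soc.} {\bf 87} (1958), 159--172.

\bibitem{Tao} T. Tao, The weak-type $(1,1)$ of $L\log L$ homogeneous convolution operator, {\it Indiana Univ. Math. J.} {\bf 48} (1999), 1547--1584.

\bibitem{Wh} R.L. Wheeden, On hypersingular integrals and Lebesgue spaces of differentiable functions, II, {\it Trans. Amer. Math. Soc.} {\bf 139} (1969), 37--53.

\bibitem{Zh} H. Zhang, Weak-$A_\infty$ packing and estimates for fractional sparse forms on spaces of homogeneous type, arXiv:2607.22826.

\end{thebibliography}
\end{document}
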